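\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\boxx}{box}

\begin{document}
\title{A linear gap between collapsibility and representability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The representability $\rep(X)$ of a simplicial complex $X$ is the least dimension in which $X$ is the nerve of a family of convex sets. Wegner showed that $\rep(X)\le n-1$ if $X$ has $n$ vertices, and that nerves of convex sets in $\R^d$ are $d$-collapsible.

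We prove that complexes of bounded collapsibility can come close to the bound $n-1$. For every fixed $d$ and all large $n$, there are $d$-collapsible complexes with $\rep(X)\ge(1-16/\sqrt d)n$. Linear growth occurs already for $d=5$, but not for $d=2$. In the other direction, we prove a qualitative form of a conjecture of Lew: for every $d$ there is $c_d>0$ such that $\rep(X)\le(1-c_d)n$ whenever all missing faces of $X$ have dimension at most $d$.
\end{abstract}

\section{Introduction}

The \emph{nerve} of a finite family of sets $\{C_v\}_{v\in V}$ is the simplicial complex formed by the sets $\sigma\subset V$ with $\bigcap_{v\in\sigma}C_v\ne\emptyset$. A family of compact convex sets in $\R^m$ with nerve $X$ is a \emph{representation} of $X$, and if one exists then $X$ is \emph{$m$-representable}. We write $\rep(X)$ for the least such $m$.

Suppose that a face $\rho$ of $X$ has at most $d$ vertices and lies in exactly one maximal face. Deleting all faces that contain $\rho$ is called an \emph{elementary $d$-collapse}. The complex $X$ is \emph{$d$-collapsible} if some sequence of elementary $d$-collapses deletes all of its faces. The two basic facts about these notions are due to Wegner.

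\begin{theorem}[Wegner \cite{Weg67,Weg75}]\label{thm:wegner}
A complex with $n$ vertices is $(n-1)$-representable. A $d$-representable complex is $d$-collapsible.
\end{theorem}

Many Helly-type theorems follow from $d$-collapsibility alone (see \cite{TanSurvey}), so it is natural to ask how close this property comes to characterizing nerves of convex sets. Let $R_d(n)$ be the largest value of $\rep(X)$ over all $d$-collapsible complexes $X$ with $n$ vertices.

Alon, Kalai, Matou\v{s}ek and Meshulam \cite[Problem 17]{AKMM} asked whether $R_d(n)$ is bounded in terms of $d$. Matou\v{s}ek and Tancer \cite{MT} proved that $R_d(n)\ge 2d-1$ for large $n$. Tancer \cite{Tan10} then answered the question by showing that $R_2(n)\to\infty$. His proof rests on Pach's selection theorem and gives a slowly growing bound, and his examples, the finite projective planes, are $O(\sqrt n)$-representable. In the parallel problem for half-spaces the growth is always sublinear: by a theorem of Alon, Moran and Yehudayoff \cite{AMY}, an $n\times n$ sign matrix of VC dimension $d\ge 2$ has sign rank $O(n^{1-1/d})$.

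Our main results show that for convex sets the growth is linear, with a slope that tends to $1$ as $d$ grows.

\begin{theorem}\label{thm:five}
For all sufficiently large $n$, we have $R_5(n)\ge n/200$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $d\ge1$ and all $n$ that are sufficiently large in terms of $d$,
\[
\left(1-\frac{16}{\sqrt d}\right)n\ \le\ R_d(n)\ \le\ n-\left\lfloor\frac{n}{1000d}\right\rfloor .
\]
\end{theorem}

In particular, if $d$ tends to infinity with $n$, however slowly, then $R_d(n)=(1-o(1))n$.

A \emph{missing face} of $X$ is an inclusion-minimal set of vertices that is not a face, and $h(X)$ denotes the largest dimension of a missing face. Every $d$-collapsible complex has $h(X)\le d$. Lew \cite{Lew} conjectured that this much weaker condition already implies $\rep(X)\le(1-\frac1{d+1})n$. For $d=1$ this follows from Roberts' bound on the boxicity of a graph \cite{Rob}. We prove a bound of this form for every $d$, with a smaller constant in place of $\frac1{d+1}$.

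\begin{theorem}\label{thm:missing}
There is an absolute constant $c>0$ such that, for all $d\ge 1$, every complex $X$ with $n$ vertices and $h(X)\le d$ satisfies
\[
\rep(X)\le\left(1-\frac{c}{d^4\,2^d}\right)n .
\]
\end{theorem}

Finally, the number $5$ in Theorem \ref{thm:five} cannot be lowered to $2$.

\begin{theorem}\label{thm:two}
For all sufficiently large $n$,
\[
\sqrt n/40\le R_2(n)\le n^{20/21}(\log n)^{O(1)}.
\]
\end{theorem}

The lower bounds count sign patterns of polynomials. This method was introduced for sign rank by Alon, Frankl and R\"odl \cite{AFR}, and applied to matrices of bounded VC dimension in \cite{BES,AMY}. The lower bound in Theorem \ref{thm:two} is a direct adaptation of an argument in \cite{AMY}. To reach linear size we use a new construction. It has many large faces, each containing one random maximal face of a fixed complex of large representability. These faces overlap in a controlled way, which keeps the collapsibility bounded. Nevertheless, in any representation each separating hyperplane has to serve very many of them at once.

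Section \ref{sec:prelim} collects the tools that we use, and Section \ref{sec:construction} describes the construction. The three lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:upper} proves Theorem \ref{thm:missing} and the upper bound in Theorem \ref{thm:main}, and Section \ref{sec:two} proves the upper bound in Theorem \ref{thm:two}. We end with some questions in Section \ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

Compactness plays no role in the definition of representability: we may pick a point in each non-empty intersection, and replace every set by the convex hull of the chosen points that it contains. We will use the standard facts that a $d$-collapsible complex $X$ has $h(X)\le d$, and that its induced subcomplexes $X[S]$ are $d$-collapsible (see \cite{TanSurvey}). Adding isolated vertices shows that $R_d(n)$ is non-decreasing in $n$.

\begin{lemma}\label{lem:order}
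The maximal faces of a $d$-collapsible complex with $n$ vertices can be ordered as $\sigma_1,\dots,\sigma_N$ so that there are sets $\rho_i\subset\sigma_i$ with $|\rho_i|\le d$ and $\rho_i\not\subset\sigma_l$ for $l>i$. In particular, $N\le(n+1)^d$.
\end{lemma}
\begin{proof}
An elementary collapse deletes at most one maximal face of the original complex. List these faces in order of deletion, and let $\rho_i$ be the face used in the step that deletes $\sigma_i$. The sets $\rho_i$ are distinct, which gives the bound on $N$.
\end{proof}

The following separation lemma is well known.

\begin{lemma}\label{lem:sep}
Let $K_1,\dots,K_s\subset\R^m$, $s\ge2$, be compact convex sets with no common point. Then there are affine functions $f_1,\dots,f_s$ with $\sum_i f_i=0$ and $f_i>0$ on $K_i$.
\end{lemma}
\begin{proof}
If some $K_i$ is empty, constant functions will do. Otherwise, separate $K_1\times\dots\times K_s$ from the diagonal of $(\R^m)^s$. This gives linear functions $\ell_i$ with $\sum_i\ell_i=0$, such that the numbers $a_i=\min_{K_i}\ell_i$ have a positive sum $a$. Take $f_i=\ell_i-a_i+a/s$.
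\end{proof}

We also need the bound of Warren and of Pollack and Roy on sign patterns.

\begin{theorem}[{see \cite[Theorem 6.2.1]{Mat}}]\label{thm:warren}
Let $M\ge l\ge2$. A sequence of $M$ real polynomials of degree at most $\Delta$ in $l$ variables attains at most $(50\Delta M/l)^l$ sign patterns in $\{-,0,+\}^M$.
\end{theorem}

\section{A family of collapsible complexes}\label{sec:construction}

Fix a prime $q$, positive integers $D,r,t$, and a graph $G$ on vertex set $\F_q$. Let $E$ be its edge set and let $j=|E|$. Put $A=\F_q^2$. For each $e\in E$ take a \emph{block} $B_e$ of $r+t$ new vertices, and let $U$ be the disjoint union of the blocks. Let
\[
\Omega=\{\sigma\subset U:\ |\sigma\cap B_e|=r\text{ for all }e\in E\}.
\]
Let $P$ be the set of the $q^{D+1}$ polynomials of degree at most $D$ over $\F_q$, and for $p\in P$ let $A_p=\{(x,p(x)):x\in\F_q\}$. For $\alpha\subset A$, let $E(\alpha)$ be the set of edges of $G$ both of whose ends are first coordinates of points of $\alpha$.

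Given $\omega=(\omega_p)_{p\in P}\in\Omega^P$, we define a complex $X(\omega)$ on $A\cup U$. Its faces are
\begin{enumerate}
\item[(i)] the subsets of $A_p\cup\omega_p$, for $p\in P$;
\item[(ii)] the sets $\alpha\cup\beta$ with $\alpha\subset A$, $\beta\subset U$, $|\alpha|\le D$, and $|\beta\cap B_e|\le r$ for all $e\in E(\alpha)$.
\end{enumerate}
Both families are closed under taking subsets. The complex has $q^2+j(r+t)$ vertices.

\begin{proposition}\label{prop:collapse}
Let $g\ge1$, and suppose that every set of at most $D$ vertices of $G$ spans at most $g$ edges. Then $X(\omega)$ is $(D+gr)$-collapsible for every $\omega$.
\end{proposition}
\begin{proof}
We first delete the faces with more than $D$ vertices in $A$. Distinct members of $P$ agree in at most $D$ points, so each such face lies in $A_p\cup\omega_p$ for a unique $p$. Fix $p$ and a linear order on $A_p$. Go through the $(D+1)$-subsets $\alpha$ of $A_p$ in lexicographic order, each time deleting the faces that contain $\alpha$. When $\alpha$ is reached, a face containing it is still present exactly when $\alpha$ consists of its first $D+1$ vertices in $A_p$. Hence $\alpha$ lies in the unique maximal face
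\[
\alpha\cup\{a\in A_p:a>\max\alpha\}\cup\omega_p ,
\]
and the step is an elementary $(D+1)$-collapse.

A face of type (i) with at most $D$ vertices in $A$ is also of type (ii). So, once all $p$ have been treated, precisely the faces of type (ii) remain. Write $U_\alpha=\bigcup_{e\in E(\alpha)}B_e$, and give the face $\alpha\cup\beta$ the label $(\alpha,\beta\cap U_\alpha)$. Go through the labels $(\alpha,\gamma)$ in order of non-increasing $|\alpha|$, breaking ties by non-increasing $|\gamma|$, each time deleting the faces with the current label.

A face containing $\alpha\cup\gamma$ has either the label $(\alpha,\gamma)$ or an earlier one. Thus, when $(\alpha,\gamma)$ is reached, the faces containing $\alpha\cup\gamma$ are exactly the sets between $\alpha\cup\gamma$ and $\alpha\cup\gamma\cup(U\setminus U_\alpha)$. Since $|\alpha\cup\gamma|\le D+gr$, deleting them is an elementary $(D+gr)$-collapse.
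\end{proof}

A \emph{selector} over the edge $e=\{x,x'\}$ is a pair $\lambda=\{(x,y),(x',y')\}\subset A$. There are $jq^2$ selectors, and $A_p$ contains exactly one selector $\lambda(p,e)$ over each edge $e$. By the definition of $X(\omega)$,
\begin{equation}\label{eq:nonface}
\lambda\cup\eta\notin X(\omega)\quad\text{if $\lambda$ is a selector over $e$, $\eta\subset B_e$ and $|\eta|=r+1$.}
\end{equation}

A \emph{scheme} in $\R^m$ is a family $f=(f_{\lambda,\eta,v})$ of affine functions on $\R^m$, indexed by the pairs $\lambda,\eta$ in \eqref{eq:nonface} and the vertices $v\in\eta$, such that $\sum_{v\in\eta}f_{\lambda,\eta,v}=0$ for all $\lambda,\eta$. For a scheme $f$, a polynomial $p\in P$ and a vertex $v\in B_e$, define the convex set
\[
K_{p,v}(f)=\{x\in\R^m:\ f_{\lambda(p,e),\eta,v}(x)>0\text{ for all }\eta\ni v\}.
\]
Note that, for fixed $p$ and $e$, no $r+1$ of the sets $K_{p,v}(f)$, $v\in B_e$, have a common point.

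\begin{lemma}\label{lem:scheme}
If $X(\omega)$ is $m$-representable, then there is a scheme $f$ in $\R^m$ such that $\bigcap_{v\in\omega_p}K_{p,v}(f)\neq\emptyset$ for all $p\in P$.
\end{lemma}
\begin{proof}
Let $\{C_v\}$ be a representation, and put $C_\lambda=\bigcap_{a\in\lambda}C_a$. By \eqref{eq:nonface}, the sets $C_\lambda\cap C_v$, $v\in\eta$, have no common point. Lemma \ref{lem:sep} gives a scheme with $f_{\lambda,\eta,v}>0$ on $C_\lambda\cap C_v$. Since $A_p\cup\omega_p$ is a face, the sets indexed by it have a common point, and this point lies in $K_{p,v}(f)$ for every $v\in\omega_p$.
\end{proof}

\section{Lower bounds on representability}\label{sec:lower}

We begin with the counting argument of \cite{AFR,AMY}, stated for partial sign matrices.

\begin{lemma}\label{lem:signs}
Let $P,\Lambda$ be sets with $|\Lambda|\le|P|=N$, and let $I\subset P\times\Lambda$ have size $Nk$. There is a map $\varepsilon:I\to\{\pm1\}$ with the following property. If points $x_p\in\R^m$ and affine functions $f_\lambda$ satisfy $\varepsilon(p,\lambda)f_\lambda(x_p)>0$ for all $(p,\lambda)\in I$, then $m+1>k/25$.
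\end{lemma}
\begin{proof}
We may assume that $u=\lfloor k/25\rfloor\ge1$, and it is enough to exclude $m=u-1$. The $Nk$ expressions $f_\lambda(x_p)$ are polynomials of degree at most $2$ in at most $2Nu$ variables. By Theorem \ref{thm:warren}, the number of sign patterns that they attain is at most
\[
(50k/u)^{2Nu}\le1250^{2Nk/25}<2^{Nk}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $q$ be an odd prime, let $D=3$ and $r=t=1$, and let $G$ be complete bipartite with sides of sizes $(q\pm1)/2$. Then $j=(q^2-1)/4$, and $X(\omega)$ has $6j+1$ vertices. Three vertices of $G$ span at most two edges, so $X(\omega)$ is $5$-collapsible by Proposition \ref{prop:collapse}.

Let $\Lambda$ be the set of selectors, so that $|\Lambda|\le q^4=|P|$. Let $I$ consist of the pairs $(p,\lambda(p,e))$, and take $\varepsilon$ from Lemma \ref{lem:signs}, with $k=j$. Identify $B_e$ with $\{e\}\times\{\pm1\}$, and put
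\[
\omega_p=\{(e,\varepsilon(p,\lambda(p,e))):e\in E\}.
\]
Here a scheme consists of a pair of functions $f_\lambda,-f_\lambda$ for each selector $\lambda$. Lemmas \ref{lem:scheme} and \ref{lem:signs} therefore give $\rep(X(\omega))>j/25-1$. The theorem follows, because $R_5$ is non-decreasing and the ratio of consecutive primes tends to $1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:two}]
Apply Lemma \ref{lem:signs}, with $k=q$, to the incidences between the $q^2$ non-vertical lines $p$ and the $q^2$ points $\lambda$ of $\F_q^2$. Let $X$ be the complex on $\F_q^2\times\{\pm1\}$ whose faces are the singletons and the subsets of the sets $\sigma_p=\{(\lambda,\varepsilon(p,\lambda)):\lambda\in p\}$.

Two of the sets $\sigma_p$ share at most one vertex. Deleting the pairs in each $\sigma_p$ in lexicographic order, as in Proposition \ref{prop:collapse}, and then the vertices, shows that $X$ is $2$-collapsible. In a representation, the sets of $(\lambda,1)$ and $(\lambda,-1)$ are strictly separated by an affine function $f_\lambda$, and the sets indexed by $\sigma_p$ share a point $x_p$. Hence $R_2(2q^2)>q/25-1$, and we pass to general $n$ as before.
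\end{proof}

For Theorem \ref{thm:main} we cannot afford the constant factor lost in Lemma \ref{lem:signs}. We will count only the schemes, and control the choice of the points by the following estimate.

\begin{proposition}\label{prop:few}
Let $\{K_v\}_{v\in U}$ be convex sets in $\R^m$, such that no $r+1$ sets from the same block have a common point. If $m\le j\left(\frac{rt}{t+1}-1\right)$, then at most $\exp(-2j/r^2)|\Omega|$ of the sets $\sigma\in\Omega$ satisfy $\bigcap_{v\in\sigma}K_v\ne\emptyset$.
\end{proposition}
\begin{proof}
The sets $\sigma$ in question are maximal faces of the nerve, which is $m$-collapsible by Theorem \ref{thm:wegner}. By Lemma \ref{lem:order} we can list them as $\sigma_1,\dots,\sigma_N$, and find $\rho_i\subset\sigma_i$ with $|\rho_i|\le m$ and $\rho_i\not\subset\sigma_l$ for $l>i$.

Assign distinct real numbers $b_v$ to the vertices $v\in U$. For each $e\in E$ take $t$ variables $z_e=(z_{e,0},\dots,z_{e,t-1})$, and for $v\in B_e$ let
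\[
\ell_v(z)=b_v^t+z_{e,t-1}b_v^{t-1}+\dots+z_{e,0}.
\]
For $\sigma\in\Omega$, let $z(\sigma)$ be the point at which each $z_e$ lists the non-leading coefficients of the degree $t$ polynomial $\prod_{u\in B_e\setminus\sigma}(x-b_u)$. Then $\ell_v(z(\sigma))\ne0$ if and only if $v\in\sigma$. Thus $Q_i=\prod_{v\in\rho_i}\ell_v$ is non-zero at $z(\sigma_i)$ and vanishes at $z(\sigma_l)$ for $l>i$. It follows that $Q_1,\dots,Q_N$ are linearly independent.

Let $\mathcal M$ be the set of monomials of degree at most $r$ in each group $z_e$. Then $|\mathcal M|=\binom{r+t}{t}^j=|\Omega|$. Every $Q_i$ is a linear combination of members of $\mathcal M$ of total degree at most $m$. So $N/|\Omega|$ is at most the probability that a uniformly random member of $\mathcal M$ has total degree at most $m$.

This total degree is a sum of $j$ independent variables with values in $[0,r]$. Each has mean $\frac{rt}{t+1}$, by symmetry, since monomials of degree at most $r$ in $t$ variables correspond to monomials of degree exactly $r$ in $t+1$ variables. By Hoeffding's inequality, the sum falls at least $j$ below its mean with probability at most $\exp(-2j/r^2)$.
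\end{proof}

\begin{remark}
Bounding face numbers by applying linear algebra to a collapsing sequence goes back to Kalai \cite{Kal} and to Alon and Kalai \cite{AK}. Multipartite versions of the method appear in \cite{Alon,BGT}.
\end{remark}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
The claim is trivial for $d\le256$, so assume $d>256$. Let
\[
t=\lfloor\sqrt d/4\rfloor-1>\sqrt d/8,\qquad r=t(t+1),\qquad D=6,
\]
and let $G$ be the complete graph on $\F_q$, so that $j=\binom q2$. Since $6+15r\le16(t+1)^2\le d$, Proposition \ref{prop:collapse} shows that every $X(\omega)$ is $d$-collapsible. Put $m=j(t^2-1)$. We claim that if $q$ is large, then some $X(\omega)$ is not $m$-representable. Below, implied constants depend only on $t$.

For a scheme $f$ in $\R^m$ and $p\in P$, let
\[
\Omega_p(f)=\Big\{\sigma\in\Omega:\ \bigcap_{v\in\sigma}K_{p,v}(f)\ne\emptyset\Big\}.
\]
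By Lemma \ref{lem:scheme}, if $X(\omega)$ is $m$-representable then $\omega\in\prod_p\Omega_p(f)$ for some $f$. By Proposition \ref{prop:few}, the fraction of $\Omega^P$ occupied by one such product is at most
\begin{equation}\label{eq:fraction}
\exp(-2jq^7/r^2)\le\exp\left(-q^9/(2r^2)\right).
\end{equation}

We now count the distinct products. Let $M_p(f)$ be the matrix whose rows are the coefficient vectors of the constant function $1$ and of all the functions $f_{\lambda,\eta,v}$ with $\lambda\subset A_p$. It has $O(q^2)$ rows and $m+1=O(q^2)$ columns. A set $\sigma$ belongs to $\Omega_p(f)$ exactly when some vector in $\R^{m+1}$ has positive inner product with each row in a certain set of rows, specified by $\sigma$. By Gordan's theorem, this fails exactly when some minimal linearly dependent subset of these rows has a dependence with positive coefficients. By Cramer's rule, the minimal dependent sets of rows, and the signs in their dependences, are determined by the signs of the minors of $M_p(f)$ of all sizes.

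The $q^7$ matrices $M_p(f)$ have $\exp(O(q^2))$ minors in total. These are polynomials of degree $O(q^2)$ in the coefficients of $f$, and the number of coefficients is $O(jq^2(m+1))=O(q^6)$. By Theorem \ref{thm:warren}, there are at most $\exp(O(q^8))$ distinct products $\prod_p\Omega_p(f)$. In view of \eqref{eq:fraction}, they do not cover $\Omega^P$ when $q$ is large. This proves the claim.

The number of vertices is $n_q=q^2+j(t^2+2t)$, and
\[
\lim_{q\to\infty}\frac{m}{n_q}=\frac{t^2-1}{t^2+2t+2}>1-\frac2t>1-\frac{16}{\sqrt d}.
\]
We pass to general $n$ as in the proof of Theorem \ref{thm:five}.
\end{proof}

\section{Complexes without large missing faces}\label{sec:upper}

Throughout this section, $X$ is a complex on a set $V$ of $n$ vertices with $h(X)\le d$, and $s=d+1$. Thus every missing face has at most $s$ vertices. Let $\mathcal T$ be the family of complements of the maximal faces of $X$.

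Given vectors $g_v\in\R^k$, $v\in V$, we call $T\in\mathcal T$ \emph{bad} if there is a unit vector $x\in\R^k$ such that
\begin{align}
&\ip{g_u}{x}\ge0\quad\text{for all }u\in T,\label{eq:bad1}\\
&(2s+1)\sum_{u\in T}\ip{g_u}{x}>\sum_{v\in V}|\ip{g_v}{x}|.\label{eq:bad2}
\end{align}

\begin{lemma}\label{lem:bad}
If the vectors $g_v$ span $\R^k$ and no $T\in\mathcal T$ is bad, then $\rep(X)\le n-k$.
\end{lemma}
\begin{proof}
Let $L=\{y\in\R^V:\sum_v y_vg_v=0\}$, a subspace of dimension $n-k$. For $T\in\mathcal T$ let
\[
Q_T=\{y\in\R^V:\ y_u\ge2s\text{ for }u\in T,\ \ |y_v|\le1\text{ for }v\notin T\}.
\]
Suppose that $L\cap Q_T=\emptyset$. Then the polyhedron $\{\sum_vy_vg_v:y\in Q_T\}$ avoids the origin, so some unit vector $x$ satisfies $\inf_{y\in Q_T}\sum_vy_v\ip{g_v}{x}>0$. The finiteness of this infimum gives \eqref{eq:bad1}. Its value is then $2s\sum_{u\in T}\ip{g_u}{x}-\sum_{v\notin T}|\ip{g_v}{x}|$, which gives \eqref{eq:bad2}. So $T$ is bad, a contradiction.

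Hence we can choose $y^T\in L\cap Q_T$ for each $T$. Let $C_v=\conv\{y^T:v\notin T\}$. The sets indexed by the maximal face $V\setminus T$ share the point $y^T$. A missing face $\tau$ meets every $T\in\mathcal T$, so the inequality $\sum_{v\in\tau}y_v\ge2s-(s-1)>s$ holds at every $y^T$, and therefore on all the sets $C_v$. But a point of $\bigcap_{v\in\tau}C_v$ would have $y_v\le1$ for all $v\in\tau$. So this intersection is empty, and $\{C_v\}$ represents $X$ in $L$.
\end{proof}

From now on the $g_v$ are independent standard Gaussian vectors in $\R^k$, where $1\le k\le n/1000$. Almost surely, any $k$ of them are linearly independent. The next two lemmas are standard; the second is the sign-flipping argument of Wendel \cite{Wen}.

\begin{lemma}\label{lem:gauss}
If $n$ exceeds an absolute constant, then with probability at least $2/3$ all unit vectors $x\in\R^k$ satisfy
\begin{equation}\label{eq:gauss}
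\sum_{v\in V}\ip{g_v}{x}^2\le4n\qquad\text{and}\qquad\sum_{v\in V}|\ip{g_v}{x}|\ge n/2 .
\end{equation}
\end{lemma}
\begin{proof}
The norm of an $n\times k$ Gaussian matrix exceeds $\sqrt n+\sqrt k+a$ with probability at most $e^{-a^2/2}$ (see \cite{DS}). So the first inequality holds for all $x$ with probability $1-o(1)$, and then the second sum is a $2n$-Lipschitz function of $x$. For fixed $x$ the second sum has mean $\sqrt{2/\pi}\,n>0.79n$, and by Gaussian concentration it is below $0.7n$ with probability at most $e^{-0.004n}$. Take a union bound over a $0.1$-net of the sphere of size at most $21^k\le e^{0.0031n}$.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $S\subset V$ have size $l\ge k$, and let $\mathcal S$ be a family of subsets of $S$. Let $\theta$ be the probability that a uniformly random subset of $S$ contains a member of $\mathcal S$. Then the probability that \eqref{eq:bad1} holds for some $T\in\mathcal S$ and some $x\ne0$ is at most $(el/k)^k\theta$.
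\end{lemma}
\begin{proof}
The vectors $g_v$ orthogonal to a given $x\neq0$ are linearly independent. So, if \eqref{eq:bad1} holds, we can move $x$ into an open cell of the arrangement $\{g_v^\perp\}_{v\in S}$ on which $\ip{g_u}{x}>0$ for all $u\in T$. There are at most $\sum_{i\le k}\binom li\le(el/k)^k$ cells. Condition on the vectors $g_v$ up to sign. This fixes the cells, and for each cell the set $\{v\in S:\ip{g_v}{x}>0\}$ is a uniformly random subset of $S$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $X$ be $d$-collapsible, and let $k=\lfloor n/(1000d)\rfloor$. Fix $T\in\mathcal T$.

If $|T|\ge10k$, apply Lemma \ref{lem:cells} to a subset $S\subset T$ of size $10k$, with $\mathcal S=\{S\}$. It shows that $T$ is bad with probability at most $(10e)^k2^{-10k}\le e^{-k}$.

If $|T|<10k$, then by Gaussian concentration $\|\sum_{u\in T}g_u\|\le3\sqrt{|T|k}\le10k$ with probability at least $1-e^{-k}$. In that case the left side of \eqref{eq:bad2} is at most $50dk<n/2$, so $T$ is not bad provided that \eqref{eq:gauss} holds.

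By Lemmas \ref{lem:order} and \ref{lem:gauss}, a bad set exists with probability at most $1/3+(n+1)^de^{-k}$. This is less than $1$ for large $n$, and Lemma \ref{lem:bad} completes the proof.
\end{proof}

A general complex with $h(X)\le d$ can have too many maximal faces for this union bound. We replace it by the following estimate.

\begin{proposition}\label{prop:switch}
Let $j\ge1$ be an integer. A uniformly random subset of $V$ contains some $T\in\mathcal T$ of size at least $s2^sj$ with probability at most $2^{-j}$.
\end{proposition}
\begin{proof}
Fix an order on the missing faces. Let $\mathcal W$ be the family of sets $W\subset V$ that contain such a $T$, and choose one $T=T(W)$ for each. Every missing face meets $T$. Since $V\setminus T$ is a maximal face, for each $u\in T$ some missing face meets $T$ exactly in $\{u\}$. Let $\tau_u$ be the first one.

For $W\in\mathcal W$ and a $j$-element set $J\subset T(W)$, put
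\[
W'=W\setminus\bigcup_{u\in J}\tau_u .
\]
Note that $W'\cap T=T\setminus J$. We claim that each set $W'$ arises from at most $(s2^{s-1})^j$ pairs $(W,J)$.

We first recover $J$, one element at a time. Suppose that $J'\subsetneq J$ is known, and consider the first missing face disjoint from $W'\cup J'$. There is such a face, for instance $\tau_u$ with $u\in J\setminus J'$. It meets $T$, and it can do so only in $J\setminus J'$. Thus one of at most $s$ choices gives a new element of $J$.

Once $J$ is known, so is $\tau_u$ for each $u\in J$: it is the first missing face whose intersection with $W'\cup J$ is $\{u\}$. Indeed, $\tau_u$ has this property, and any missing face with this property meets $T\subset W'\cup J$ exactly in $\{u\}$. Finally, $W$ is determined by $W'$ and the sets $W\cap\tau_u$, and each of these has at most $2^{s-1}$ possible values, as it contains $u$. This proves the claim.

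Each $W\in\mathcal W$ admits at least $\binom{s2^sj}{j}\ge(s2^s)^j$ sets $J$. Hence $|\mathcal W|(s2^s)^j\le2^n(s2^{s-1})^j$, that is, $|\mathcal W|\le2^{n-j}$.
\end{proof}

\begin{remark}
Proposition \ref{prop:switch} is a monotone relative of the switching lemmas for small restrictions of Segerlind, Buss and Impagliazzo \cite{SBI} and Razborov \cite{Raz}. Its proof follows the pattern of Razborov's encoding proof of H{\aa}stad's switching lemma.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:missing}]
Let $\kappa=c/(d^42^d)$, where $c$ is a small absolute constant. If $\kappa n\le1$, the result follows from Theorem \ref{thm:wegner}. So assume that $n>1/\kappa$, and let $k=\lceil\kappa n\rceil\le2\kappa n$. For small $c$, we have $k\le n/1000$ and $n$ is large enough for Lemma \ref{lem:gauss}. Put
\[
\delta=\frac1{144s^2},\qquad\gamma=\frac{\delta}{s2^s}\ge\frac{1}{2304\,d^32^d}.
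\]

Suppose that \eqref{eq:gauss} holds and $|T|\le\delta n$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:bad2} is at most $3s\sqrt{\delta n}\cdot2\sqrt n=n/2$. So $T$ is not bad.

Next apply Lemma \ref{lem:cells} with $S=V$, and Proposition \ref{prop:switch} with $j=\lfloor\gamma n\rfloor$. They show that some $T$ with $|T|>\delta n$ is bad with probability at most $(en/k)^k2^{1-\gamma n}$. If $c$ is small enough, then for all $d$ we have $\gamma n\ge\gamma/\kappa\ge4$ and
\[
k\log_2\frac{en}k\le2\kappa n\log_2\frac e\kappa\le\frac{2c\,(\log_2(e/c)+5)}{d^32^d}\,n\le\frac{\gamma n}2 .
\]
So this probability is at most $1/2$. With positive probability no set is bad, and Lemma \ref{lem:bad} gives $\rep(X)\le n-k\le(1-\kappa)n$.
\end{proof}

\section{Representability of $2$-collapsible complexes}\label{sec:two}

Let $X$ be a $2$-collapsible complex on a set $V$ of $n$ vertices, and let $\mathcal F$ be its set of maximal faces. The notation $\tilde O$ hides factors of $(\log n)^{O(1)}$. We approximate the maximal faces by a few of them, using the $\varepsilon$-net argument of Haussler and Welzl \cite{HW}.

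\begin{lemma}\label{lem:net}
Let $\mu$ be a probability measure on $V$, let $l\ge1$, and let $\rho\subset V$ with $|\rho|\le1$. There is a map $\varphi:\mathcal F\to\mathcal F$ taking $\tilde O(l^2)$ values, such that $\sigma\cap\rho\subset\varphi(\sigma)$ and $\mu(\sigma\setminus\varphi(\sigma))\le1/l$ for all $\sigma\in\mathcal F$.
\end{lemma}
\begin{proof}
There are at most $(n+1)^4$ differences of two maximal faces. With positive probability, $\lceil5l\ln(n+1)\rceil$ independent samples from $\mu$ meet all those differences whose measure exceeds $1/l$. Let $S$ consist of such a sample together with $\rho$. By Lemma \ref{lem:order}, $X[S]$ has $\tilde O(l^2)$ maximal faces. Extend each of them to a member of $\mathcal F$, and let $\varphi(\sigma)$ be one of these extensions that contains $\sigma\cap S$. Then $\sigma\setminus\varphi(\sigma)$ is disjoint from $S$, so its measure is at most $1/l$.
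\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:two}]
We construct separating functions with a large margin, and then reduce the dimension by a random projection, as in \cite{BES}. Write $\nu=n^{1/21}$.

\emph{Approximating faces.} Apply Lemma \ref{lem:net} with the uniform measure. Taking $l=\nu^{15}$ and $\rho=\emptyset$ gives a map $\sigma\mapsto\sigma'$ with $|\sigma\setminus\sigma'|\le\nu^6$, whose image $\mathcal F'$ has size $\tilde O(\nu^{30})$. For each $a\in V$, taking $l=\nu^7$ and $\rho=\{a\}$ gives a map $\sigma\mapsto\sigma^a$ with $\tilde O(\nu^{14})$ values, such that $|\sigma\setminus\sigma^a|\le\nu^{14}$ and $a\notin\sigma\setminus\sigma^a$.

For a map $\psi:\mathcal F\to\mathcal F$, let $\deg_\psi(v)$ be the number of $\eta\in\mathcal F'$ with $v\in\eta\setminus\psi(\eta)$. For every $\mu$, Lemma \ref{lem:net} with $l=\nu^{10}$ gives a map $\psi$ with $\tilde O(\nu^{20})$ values for which the $\mu$-average of $\deg_\psi$ is at most $|\mathcal F'|/\nu^{10}$. By the minimax theorem, there is a random map $\psi$ with $\tilde O(\nu^{20})$ values such that
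\begin{equation}\label{eq:deg}
\mathbb E\deg_\psi(v)=\tilde O(\nu^{20})\quad\text{for every }v\in V.
\end{equation}

\emph{Weights on missing faces.} A missing face $\tau$ has two or three vertices. Let $\{e_v\}$ be the standard basis of $\R^\tau$. For each $\eta\in\mathcal F$ fix a vertex $v\in\tau\setminus\eta$, and write $e(\eta)=e_v$. For $\sigma\in\mathcal F$, define four vectors in $\R^\tau$:
\begin{align*}
w_1&=e(\psi(\sigma')), &
w_2&=\begin{cases}e(\sigma')&\text{if $\tau$ meets $\sigma'\setminus\psi(\sigma')$,}\\0&\text{otherwise,}\end{cases}\\
w_3&=\sum_{a\in\tau\cap(\sigma\setminus\sigma')}e(\sigma^a), &
w_4&=\sum_{a\in\tau\cap(\sigma\setminus\sigma')}\ \sum_{b\in\tau\cap(\sigma\setminus\sigma^a)}e_{\tau\setminus\{a,b\}} .
\end{align*}
In the last sum $a$ and $b$ are distinct vertices of $\sigma$, so $\tau\setminus\{a,b\}$ is a single vertex, which lies outside $\sigma$.

The last non-zero vector among $w_1,\dots,w_4$ vanishes on $\tau\cap\sigma$. We have just seen this for $w_4$. If $w_4=0$, then $\tau\cap\sigma\subset\sigma^a$ for every $a$ occurring in $w_3$. If $w_3=0$, then $\tau\cap\sigma\subset\sigma'$. If also $w_2=0$, then $\tau\cap\sigma\subset\psi(\sigma')$.

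Let $w=\sum_{i=1}^410^iw_i$, and let $\bar w$ be the average of its coordinates. Suppose that $w_i$ is the last non-zero vector. Then $\bar w\ge10^i/3$, while on $\tau\cap\sigma$ the coordinates of $w$ are at most $0$, $10$, $110$ or $3110$, for $i=1,2,3,4$ respectively. Hence
\begin{equation}\label{eq:margin}
\bar w-w(v)\ge1\quad\text{for all }v\in\tau\cap\sigma .
\end{equation}

\emph{Factorization.} For fixed $\psi$, let $x_1(\sigma),\dots,x_4(\sigma)$ be the indicator vectors of the sets of indices in the table below. The contribution of an index to $w_i$ depends on $\tau$ and $\psi$, but not on $\sigma$. So $w_i(v)=\ip{y_i(\tau,v)}{x_i(\sigma)}$, where $y_i(\tau,v)$ is the indicator vector of those possible indices that contribute $e_v$. The squared norms are bounded as follows, using \eqref{eq:deg} for $i=2$.
\[
\begin{array}{c|l|c|c}
i&\text{indices}&\|x_i\|^2&\mathbb E\|y_i\|^2\\\hline
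1&\{\psi(\sigma')\}&1&\tilde O(\nu^{20})\\
2&\{\sigma'\}&1&\tilde O(\nu^{20})\\
3&\{(a,\sigma^a):a\in\sigma\setminus\sigma'\}&\nu^6&\tilde O(\nu^{14})\\
4&\{(a,b):a\in\sigma\setminus\sigma',\ b\in\sigma\setminus\sigma^a\}&\nu^{20}&2
\end{array}
\]
Divide $x_3$ and $x_4$ by $\nu^3$ and $\nu^{10}$, and multiply $y_3$ and $y_4$ by the same factors. Then concatenate the vectors $x_i$, and likewise the vectors $10^iy_i$, over all $i$ and all outcomes $\psi$, with weights $\sqrt{\Pr(\psi)}$. We obtain vectors with
\[
\ip{y(\tau,v)}{x(\sigma)}=\mathbb E\,w(v),\qquad\|x(\sigma)\|\le2,\qquad\|y(\tau,v)\|=\tilde O(\nu^{10}).
\]
Put $z(\tau,v)=\frac1{|\tau|}\sum_{u\in\tau}y(\tau,u)-y(\tau,v)$. Then $\sum_{v\in\tau}z(\tau,v)=0$, and \eqref{eq:margin} gives $\ip{z(\tau,v)}{x(\sigma)}\ge1$ for $v\in\tau\cap\sigma$.

\emph{Projection.} By the Johnson--Lindenstrauss lemma \cite{JL}, for any $N$ vectors and $0<\epsilon<1$ there is a linear map $\Phi$ into dimension $O(\epsilon^{-2}\log N)$ that changes the inner product of any two of them by at most $\epsilon$ times the product of their norms. Here $N=O(n^3)$. So in dimension $\tilde O(\nu^{20})$ we can ensure that $\ip{\Phi z(\tau,v)}{\Phi x(\sigma)}>0$ whenever $v\in\tau\cap\sigma$.

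Let $C_v=\conv\{\Phi x(\sigma):v\in\sigma\in\mathcal F\}$. The sets indexed by a face have a common point. For a missing face $\tau$, the linear functions $\ip{\Phi z(\tau,v)}{\cdot}$, $v\in\tau$, sum to zero and are positive on the respective sets $C_v$. These sets therefore have no common point, and $\{C_v\}$ represents $X$ in dimension $\tilde O(n^{20/21})$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The $d$-boxicity $\boxx_d(X)$, introduced in \cite{Lew}, is the least number of $d$-representable complexes whose intersection is $X$. It is shown there that $\rep(X)\le d\cdot\boxx_d(X)$. The lower bound on $d$-boxicity in \cite{Lew} is homological, and applies equally to intersections of $d$-collapsible complexes. Theorem \ref{thm:five} shows that such bounds can be far from the truth: for every $d\ge5$, a complex that is itself $d$-collapsible can have $\boxx_d(X)\ge n/(200d)$.

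By Theorems \ref{thm:five} and \ref{thm:two}, the least $d$ for which $R_d(n)$ grows linearly is $3$, $4$ or $5$. We have not been able to decide which.

\begin{problem}
Are $R_3(n)$ and $R_4(n)$ sublinear in $n$? Is $R_2(n)=n^{1/2+o(1)}$?
\end{problem}

We have also not determined the best dependence on $d$ in Theorems \ref{thm:main} and \ref{thm:missing}.

\begin{problem}
Find the order of $1-\limsup_{n\to\infty}R_d(n)/n$, which lies between $1/d$ and $1/\sqrt d$. Can the factor $2^d$ in Theorem \ref{thm:missing} be replaced by a polynomial in $d$?
\end{problem}

\end{document}
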